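# Delay and reversal of the collapse of chaos in Lorenz flows with a parameter drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a parameter drifts at a small rate $\varepsilon$ through the heteroclinic bifurcation that destroys a Lorenz attractor, chaos collapses after a delay. Simulations of the Lorenz system have suggested a normal distribution and a scaling exponent $1/4$. We determine the limit law for Lorenz flows. The rescaled delay has a Weibull distribution, and its exponent is $\lambda_s/(\lambda_s+\lambda_u)$, where $\lambda_u$ and $-\lambda_s$ are the leading eigenvalues of the saddle. For the classical eigenvalues this is $0.2002$. The result follows from a survival law that holds uniformly over slow parameter protocols, and which also gives the probability of recovering chaos by reversing the drift. Our hypotheses concern only the frozen-in system. They hold for geometric Lorenz flows and for a polynomial extended Lorenz model. For the classical equations they are supported numerically but remain unproved.

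## 1. Introduction

A chaotic attractor that touches the boundary of its basin is destroyed in a boundary crisis. Afterwards, trajectories move chaotically for a long but finite time and then settle elsewhere [Lai & Tél, 2011]. In applications the parameter responsible for the crisis often changes while the system evolves. One then wants to know when chaos will end, and whether the collapse can still be prevented.

For equilibria and limit cycles, the delay caused by a slow drift is well understood [Neishtadt, 1987; Berglund & Kunz, 1999]. For chaotic attractors, the delay and the survival probability were studied in a Lorenz-type map in [Maslennikov & Nekorkin, 2013; Maslennikov et al., 2018]. Tipping probabilities and fractal tipping boundaries are considered in [Kaszás et al., 2019; Wang et al., 2026], and the subject is reviewed in [Jánosi & Tél, 2024].

The work closest to ours is that of Cantisán et al. [2020]. They lowered the Rayleigh number of the Lorenz system at a rate $\varepsilon$ from $r_0=24.5$ through the crisis at $r_c\approx24.06$. For the value $r_{cr}$ at which chaos ends, they reported a normal distribution and the fit

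$$\langle r_{cr}\rangle=r_0-\text{const}\cdot\varepsilon^{1/4},\qquad 10^{-4}\le\varepsilon\le10^{-2}.\tag{1}$$

Two earlier ideas suggest what should happen as $\varepsilon\to0$. Yorke and Yorke [1979] obtained a power law for the frozen-in lifetime from the cusp of a one-dimensional map. It is also common to describe a nonstationary decay by integrating an instantaneous escape rate, as in [Motter et al., 2013]. On the rigorous side, there are results for small fixed holes [Keller & Liverani, 2009] and for rare events along prescribed sequences of maps [Freitas et al., 2017]. These do not cover a drifting flow, where return times are unbounded and the parameter at the $n$th return depends on the trajectory.

Our goal is to prove the quasi-static description for the flow itself. To our knowledge, this gives the first limit theorem for the delay at this bifurcation. We assume neither a linearization at the saddle nor a reduction to one dimension. The proof adapts standard pairs [Dolgopyat, 2005], variation estimates [Lasota & Yorke, 1973] and coupling [Young, 1999].

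Section 2 describes the frozen-in system. In Sec. 3 we state and prove the survival law and the scaling law. Section 4 deals with the reversal of the drift, and Sec. 5 contains the conclusions.

## 2. The Frozen-in System

The Lorenz equations [Lorenz, 1963] are

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=-\beta z+xy,\tag{2}$$

with $\sigma=10$ and $\beta=8/3$. At $r=r_c$, the unstable separatrices of the origin lie on the stable manifolds of two saddle cycles $\Gamma^\pm$. For $r<r_c$, trajectories can pass beyond these manifolds and spiral to the fixed points $C^\pm$. We put $\mu=r_c-r$.

More generally, consider a $C^\infty$ family of symmetric flows in $\mathbb R^3$, with $-\mu_0\le\mu\le\mu_1$. Let $O$ be a symmetric saddle with eigenvalues $-\lambda_{ss}<-\lambda_s<0<\lambda_u$, where $\lambda_s<\lambda_u$. We write

$$\alpha(\mu)=\frac{\lambda_s}{\lambda_u},\qquad \bar\alpha=\max_\mu\alpha(\mu),\qquad \gamma=\frac1{\alpha(0)},\qquad \chi=\frac1{1+\gamma}.$$

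For Eq. (2) at $r_c$, we have $\lambda_s=8/3$ and $\lambda_u=\tfrac12(\sqrt{81+40r_c}-11)\approx10.65$. Hence $\gamma\approx3.994$ and $\chi\approx0.2002$.

Our hypotheses describe the crisis in a geometric Lorenz model [Afraimovich et al., 1977; Guckenheimer & Williams, 1979].

**(H1) Return map.** There is a cross-section $\Sigma$ with coordinates $(u,v)$, depending smoothly on $\mu$, on which the symmetry is $(u,v)\mapsto(-u,-v)$. Its interior contains $Q=\{|u|\le1+2\ell,\ |v|\le1\}$ for some $\ell>0$, and meets both separatrices. Points of $Q$ with $u=0$ tend to $O$. The others return to the interior of $\Sigma$, those near $u=0$ after one passage near $O$. The return map $F_\mu=(f,g)$ and the return time $\tau_\mu$ are smooth for $u\neq0$, and $\sup|g|<1$.

**(H2) Cusp.** For $u>0$ and some $\omega>0$,

$$F_\mu(u,v)=\big(-1-d(\mu),\,v_*(\mu)\big)+A(v,\mu)\,u^{\alpha}\,\big(1,B(\mu)\big)+O(u^{\alpha+\omega}),\tag{3}$$

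with smooth coefficients and $A>0$. The remainder bound also holds for its first two derivatives in $(\ln u,v)$.

**(H3) Cone condition.** For some $\theta<1$, at all points of $Q$ with $u\ne0$,

$$\max\{1,\ |g_u|+|g_v|,\ |\det DF_\mu|\}\le\theta\,(f_u-|f_v|).$$

**(H4) Crisis.** We have $f(\pm1,v)=\pm1$, so the lines $u=\pm1$ are stable manifolds of two cycles. The splitting $d(\mu)$ has the sign of $\mu$, and $d'(0)>0$.

An expansion of the type (3), with the remainder bound valid for parameter derivatives too, holds at every such saddle without nonresonance conditions [Homburg & Sandstede, 2010, Sec. 3]. The actual assumption in (H2) is $A>0$.

A trajectory *tips* at the time $T$ of its first return with $|u|\ge1+\ell$, and its *side* is the sign of $u$ at that return. In the Lorenz system it then needs only a bounded time to enter a given ball around $C^+$ or $C^-$, which does not affect the limits below.

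For Eq. (2), this geometric picture rests on numerical evidence [Kaplan & Yorke, 1979; Sparrow, 1982; Doedel et al., 2006]. The proof of Tucker [2002] concerns $r=28$. Our statements about Eq. (2) are therefore conditional on (H1)–(H4). They are unconditional in the next two examples.

**A geometric flow with the classical eigenvalues.** Take a flow that is linear near $O$, with the eigenvalues of Eq. (2) at $r_c$. Its local passage is $(u,v)\mapsto(z,y)=(u^\alpha,vu^{\lambda_{ss}/\lambda_u})$. Close it up symmetrically by the diffeomorphism

$$(z,y)\mapsto\big(-1-\mu(1-z)+\tfrac12z+\tfrac32z^4,\ -\tfrac12+cy\big),$$

with $|\mu|\le0.1$ and $c>0$ small. Then $d(\mu)=\mu$, $f(1,v)=1$, $f_v=0$ and

$$f_u=\alpha(\tfrac12+\mu)u^{\alpha-1}+6\alpha u^{4\alpha-1}>1.4.$$

The first term gives this bound for $u\le0.01$, and the second gives it for $u\ge0.01$. The derivatives of $g$ are $O(c)$, so all four hypotheses hold.

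**A polynomial flow.** Consider the extended Lorenz model

$$\dot X=Y,\qquad\dot Y=X-c_1Y-XZ-X^3,\qquad\dot Z=-c_2Z+c_3X^2.$$

For each small $c_3>0$, Ovsyannikov and Turaev [2017] found a point $(c_1,c_2)$ with a symmetric homoclinic butterfly, $\alpha=1$ and separatrix value $0<A<2$. The loop splitting $s$ and the index $\alpha$ unfold this point. On a section near $O$, the return map for $u>0$ is $(-s,v_*)+Au^\alpha(1,B)+O(u^{\alpha+\omega})$, with $A$ independent of $v$.

Put $u=sU$, and let the parameter $\tilde A=As^{\alpha-1}$ range over a small interval around $2$. Since $A<2$, the splitting $s$ is exponentially small in $1/(1-\alpha)$ as $\alpha\to1^-$. The map becomes $(-1+\tilde AU^\alpha,v_*)$, with an error that is $o(1)U^\alpha$ together with its derivatives in $(\ln U,v,\tilde A)$.

The stable manifold of its fixed point is therefore a graph $C^1$-close, in $(v,\tilde A)$, to $U=1/(\tilde A-1)$. Straighten this graph and its mirror image by a symmetric change of coordinate that is $C^1$-close to $(\tilde A-1)U$ and equal to it near $U=0$. Then (H3) holds with $\theta=3/4$, and $d=\tilde A-2+o(1)$ in $C^1$. Thus (H1)–(H4) hold for each fixed $\alpha<1$ close to $1$, with $\mu$ the displacement of $\tilde A$ from the zero of $d$.

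## 3. Dynamic Heteroclinic Bifurcation

We now let the parameter depend on time. Fix $M>0$. A *protocol* is a smooth function $\mu:[0,\infty)\to[-\mu_0,\mu_1]$ with

$$|\mu^{(j)}(t)|\le M\varepsilon\quad(1\le j\le8),\qquad \mu(0)\le M\varepsilon^\chi .$$

It need not be monotone. At $t=0$, an ensemble of trajectories starts on the square $(-1,1)^2\subset\Sigma$ with a fixed probability density. We call the density *regular* if it is $C^1$ with compact support. Put $\mu_+=\max\{\mu,0\}$ and

$$\nu_*=\min\{(\gamma-1)\chi,\ 1/\bar\alpha-1\}.$$

**Theorem 1 (survival law).** *Assume (H1)–(H4). There is a constant $K>0$, given by Eq. (16) and depending only on the frozen-in family, with the following property. Let*

$$\kappa(t)=K\mu_+(t)^\gamma,\qquad I(t)=\int_0^t\kappa(s)\,ds.$$

*As $\varepsilon\to0$, uniformly over protocols and over $0\le t\le M/\varepsilon$,*

$$P(T\le t,\ \text{side}=\pm)=\tfrac12\big(1-e^{-I(t)}\big)+o(1).\tag{4}$$

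*If the density is regular and $0<\nu<\nu_*$, then also*

$$P(T\le t)\le C\big(I(t)+\varepsilon^\nu\big),\qquad P(T>t)\le C\big(e^{-I(t)/3}+\varepsilon^\nu\big).\tag{5}$$

Consider in particular the ramp $r=r_0-\varepsilon t$ from $r_0\in(r_c,r_c+\mu_0]$ to a fixed $r_f<r_c$. Let $r_{cr}=r(T)$, with $r_{cr}=r_f$ if the trajectory does not tip during the ramp. Define

$$\Delta_\varepsilon=\left(\frac{(1+\gamma)\,\varepsilon}{K}\right)^{\chi},\qquad \chi=\frac{\lambda_s}{\lambda_s+\lambda_u}\bigg|_{r=r_c}.$$

**Corollary 2 (scaling law).** *For every $x\ge0$,*

$$P\big(r_c-r_{cr}>x\,\Delta_\varepsilon\big)\longrightarrow e^{-x^{1+\gamma}}.\tag{6}$$

*In the limit, the two sides are equally likely and independent of the rescaled delay. For a regular density, the absolute moments of $(r_c-r_{cr})/\Delta_\varepsilon$ of order $0<k<(1+\gamma)\nu_*$ converge to $\Gamma(1+k\chi)$.*

*Proof.* When $\mu=x\Delta_\varepsilon$ we have $I=x^{1+\gamma}$, so Eq. (4) gives the joint limit law. The rescaled delay has absolute value at most $C\varepsilon^{-\chi}$. By Eq. (5), it is negative with probability $O(\varepsilon^\nu)$ and exceeds $x$ with probability at most $C(e^{-x^{1+\gamma}/3}+\varepsilon^\nu)$. Its absolute moment of order $\nu/\chi$ is therefore bounded, and all lower moments converge. ∎

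For the classical eigenvalues, $(1+\gamma)\nu_*=\gamma-1>2$. The mean and the standard deviation thus satisfy

$$r_c-\langle r_{cr}\rangle\sim\Gamma(1+\chi)\,\Delta_\varepsilon\propto\varepsilon^{0.2002},\qquad \frac{\operatorname{sd}(r_{cr})}{r_c-\langle r_{cr}\rangle}\longrightarrow0.229\ldots\tag{7}$$

Sections 3.1–3.4 prove Theorem 1. The idea is to carry the ensemble on curves whose densities remain nearly constant across the small region from which trajectories escape.

### 3.1. Return map with drift

By approximation in $L^1$, it is enough to treat regular densities. Fix $0<\nu<\nu_*$ and choose

$$1+\nu<b<1/\bar\alpha,\qquad b\bar\alpha<a<1,\qquad 0<\zeta<(\gamma-1)\chi-\nu .$$

Set

$$L=\ln(1/\varepsilon),\qquad\delta=\varepsilon^\chi L,\qquad D=\varepsilon^{-\zeta},\qquad \Xi=\varepsilon^b+\varepsilon D\delta^{\gamma-1}.$$

The constants $C,c>0$ and all $o(1)$ terms are uniform in the protocol. The letter $E$ denotes a bound of the form $\varepsilon L^C$. Our choices give

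$$E\ll\varepsilon D\ll\delta,\qquad D\delta^\gamma\le\Xi/\varepsilon=o(\varepsilon^\nu).\tag{8}$$

We may assume that $\mu\le2\delta$ at all times. Indeed, if $\mu$ first reaches $\delta$ at a time $t^*$, we stop the drift smoothly during the next unit of time, enlarging $M$ if necessary. The climb from $\delta/2$ to $\delta$ gives $I(t^*)\ge cL^{1+\gamma}$. If $t^*\le M/\varepsilon$, the theorem for the stopped protocol gives $P(T>t^*)=O(\varepsilon^\nu)$. Equations (4) and (5) then follow for the original protocol at later times too.

**Lemma 3.** *After a shift of $u$ by a function of $(v,t)$ of size $O(\varepsilon)$, the drifting flow has a return map $(u,v,t)\mapsto(u_1,v_1,t+\tau)$ for $\varepsilon^b\le|u|\le1+\frac32\ell$. At each point, $(u_1,v_1,\tau)$ and their first two derivatives in $(\ln|u|,v,t)$ differ by at most $E$ from those of $(F_\mu,\tau_\mu)$, with $\mu$ held fixed at $\mu(t)$. These derivatives of $\tau$ are bounded by $L^C$, and $c\le\tau\le C(1+|\ln|u||)$.*

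*Proof.* Near $O$, take coordinates $(\xi,w)\in\mathbb R\times\mathbb R^2$, smooth in $\mu$, in which the frozen linear part is diagonal and the local stable manifold is $\xi=0$. The motion of these coordinates adds a term $\dot\mu Z$ to the equation. Write it as $e(\dot\mu/\varepsilon)Z$, with an auxiliary parameter $e$ that is finally set equal to $\varepsilon$.

The diagonal linear part has an exponential dichotomy with uniform constants. The solutions that stay near $O$ are therefore fixed points of a uniformly contracting Lyapunov–Perron operator. By the bounds on the protocol, this operator has uniformly bounded derivatives up to order six, including those in the initial time and in $e$. These solutions thus fill an invariant graph $\xi=h(w,t,e)$, bounded in $C^6$. Since $h=0$ for $e=0$, we have $h=O(\varepsilon)$ in $C^5$ for $e=\varepsilon$.

Replace $\xi$ by $\xi-h$. Then $\dot\xi=\lambda(\xi,w,t)\,\xi$, with $\lambda$ close to $\lambda_u$. Taking $s=\ln|\xi|$ as the independent variable gives

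$$\frac{dw}{ds}=H(\pm e^s,w,t),\qquad \frac{dt}{ds}=\frac1{\lambda(\pm e^s,w,t)}.$$

A passage that starts at $|\xi|\ge c\varepsilon^b$ lasts $O(L)$. During it, the right-hand sides are bounded in $C^3$ and are $O(\varepsilon L)$-close in $C^2$ to the frozen ones.

The matrix $\partial_wH$ is close to $-\operatorname{diag}(\lambda_s,\lambda_{ss})/\lambda_u$, the $s$-derivatives are $O(e^s)$, and the frozen equations do not involve $t$. Hence the frozen variational equation has bounded forward propagators. Apply variation of constants over a length $O(L)$, first to the solution and then to its first and second variations. It shows that these are bounded by $L^C$ and differ from their frozen values by at most $E$.

For small $|u|$, a flight of fixed duration takes $\Sigma$ into this neighborhood. In the frozen system, $\partial\xi/\partial u\neq0$ at $u=0$, because $\partial_v$ and the flow direction span the tangent plane of the stable manifold. By the implicit function theorem, the preimage of $\xi=0$ under the drifting flow is a graph over $(v,t)$ of size $O(\varepsilon)$ in $C^4$. We shift it to $u=0$. The entry values of $s-\ln|u|$ and $w$ are then $O(\varepsilon)$-close in $C^2$ to the frozen ones.

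The flight back to $\Sigma$ has bounded duration and is a regular perturbation. So is the entire return when $|u|$ is not small. Composing these maps proves the lemma. ∎

We use the shifted coordinate from now on. We *remove* a trajectory from the ensemble at the first return at which

$$|u|<\varepsilon^b\qquad\text{or}\qquad|u_1|>1-\varepsilon D,$$

and denote the time of that return by $T^*$. Clearly $T^*\le T$.

Suppose $\varepsilon^b\le u\le1-\varepsilon D$. By (H3) and (H4), $1-f\ge(1-u)/\theta$, so $u_1<1-\varepsilon D$. Removal therefore means $u_1<-1+\varepsilon D$. Since $f+1+d\asymp u^\alpha$, this forces $\mu\ge-C\varepsilon D$ and $u^\alpha\le C\delta$. In that range, $u^{\alpha(\mu)}=(1+o(1))u^{1/\gamma}$ because $\delta L\to0$. By Eq. (3), the removal condition for $u>0$ takes the form

$$u<(1+o(1))\,\psi(v)\,\mu_+^\gamma+O(\Xi),\qquad \psi(v)=\left(\frac{d'(0)}{A(v,0)}\right)^{\gamma}.\tag{9}$$

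The case $u<0$ is the same, with $|u|$ and $\psi(-v)$.

A removal is *doubtful* if $|u|<\varepsilon^b$ or $\big||u_1|-1\big|\le\varepsilon D$. After any other removal, $|u|-1$ grows by a factor of at least $1/\theta-o(1)$ at each return. The trajectory then tips by the time $T^*+CL$, on the side opposite to the sign of $u$ at removal.

### 3.2. Ensembles of curves

Fix $\theta_1\in(\theta,1)$. Choose $p>1$ so close to $1$ that, for all $\mu$,

$$a(2-1/p)<1,\qquad a(1-1/p)<\zeta,\qquad\alpha p<1,\qquad(\alpha-\omega)p<\alpha .$$

Put $\Theta=\varepsilon^{-a(2-1/p)}$, so that $E\Theta\to0$. Let $B_0$ be a large constant. A $C^2$ curve $u\mapsto(u,v(u),t(u))$ over an interval in $|u|\le1-\varepsilon D$ is *admissible* if

$$|v|,|v'|\le1,\qquad\|v''\|_p\le B_0,\qquad\|t'\|_q\le\varepsilon^{-a(1-1/q)}\ \ (q=p,2p,\infty),\qquad\|t''\|_p\le\Theta.\tag{10}$$

Time varies by $o(D)$ along such a curve. Thus $\alpha$ may be treated as constant along it when estimating powers of $|u|\ge\varepsilon^b$.

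**Lemma 4.** *On an admissible curve, for $|u|\ge\varepsilon^b$, the expansion $J=du_1/du$ satisfies*

$$J\ge1/\theta_1,\qquad J\asymp|u|^{\alpha-1},\qquad\|(1/J)'\|_p\le C.$$

*The points that are not removed are mapped onto at most two admissible curves.*

*Proof.* Let $Y(u)=(u_1,v_1)$ and $G=u^{-2}+t'^2+|t''|$. Let $Y_1$ and $Y_2$ be the first and second derivatives of $F_\mu$ in the direction $(1,v')$. Lemma 3 gives

$$Y'=Y_1+O\big(E(|u|^{-1}+|t'|)\big),\qquad Y''=Y_2+\partial_vF_\mu\,v''+O\big(E(G+|v''|)\big).$$

By (H2) and (H3), the first component of $Y_1$ is at least $1/\theta$ and is comparable to $|u|^{\alpha-1}$. The relative error in $Y'$ is at most $E\varepsilon^{-a}=o(1)$. This proves the first two claims, and (H3) shows that the image has slope at most $1$. Since $J>0$, the surviving points on each side of $u=0$ form an interval.

Below, primes on $v_1$ and $t_1=t+\tau$ denote derivatives in $u_1$. We have $v_1''=\det(Y',Y'')/J^3$ and $\det(Y_1,\partial_vF_\mu)=\det DF_\mu$. The leading parts of $Y_1$ and $Y_2$ are both parallel to $(1,B)$, so $\det(Y_1,Y_2)=O(|u|^{2\alpha+\omega-3})$. Together with the chain rule for $t_1$, this gives

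$$\begin{aligned}
J^2|v_1''|&\le\theta_1|v''|+C|u|^{\alpha+\omega-2}+EG,\\
|J'|&\le C|v''|+C|u|^{\alpha-2}+EG,\\
J|t_1'|&\le(1+E)|t'|+L^C|u|^{-1},\\
J^2|t_1''|&\le|t''|+L^C(u^{-2}+|v''|)+EG+|t_1'||J'|.
\end{aligned}\tag{11}$$

Let $\|\cdot\|_q^*$ denote the $L^q$ norm with respect to $du_1=J\,du$. For $j=1,2$ and $q=p,2p,\infty$, and for any function $\Phi$,

$$\|\Phi/J^j\|_q^*\le\theta_1^{\,j-1/q}\|\Phi\|_q,\qquad L^C\big\||u|^{-j\alpha}\big\|_q^*=o\big(\varepsilon^{-a(j-1/q)}\big).\tag{12}$$

The second bound follows from $|u|\ge\varepsilon^b$ and $b\bar\alpha<a$, by integrating $|u|^{\alpha-1-jq\alpha}$ when $q$ is finite. In particular, $E\|G/J^2\|_p^*\le CE\Theta=o(1)$.

Since $(\alpha-\omega)p<\alpha$, the norm $\||u|^{\omega-\alpha}\|_p^*$ is bounded. The first line of Eq. (11) then gives $\|v_1''\|_p^*\le\theta_1B_0+C$, with $C$ independent of $B_0$. This is at most $B_0$ when $B_0$ is large. The remaining lines give, in turn,

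$$\begin{aligned}
\|J'/J^2\|_p^*&=o\big(\varepsilon^{-a(1-1/p)}\big),\\
\|t_1'\|_q^*&\le\big(\theta_1^{1-1/q}+o(1)\big)\varepsilon^{-a(1-1/q)},\\
\|t_1''\|_p^*&\le(\theta_1+o(1))\,\Theta .
\end{aligned}$$

The images are therefore admissible. Finally, the second line of Eq. (11) gives $\|J'/J^2\|_p\le CB_0+C\||u|^{-\alpha}\|_p+o(1)$, which is bounded because $\alpha p<1$. ∎

A *weighted curve* $W$ is an admissible curve with a density $\rho(u)\ge0$ of bounded variation, extended by zero to $\mathbb R$. Its mass and variation are

$$m(W)=\int\rho\,du,\qquad V(W)=|d\rho|(\mathbb R).$$

Note that $\sup\rho\le V/2$ and $m\le V$. The *children* of $W$ are its surviving images, with densities $\rho/J$. Let $V_k(W)$ be the sum of the variations of its descendants in generation $k$.

**Lemma 5.** *There are $\theta_2<1$ and $C_0$ such that*

$$V_1(W)\le\theta_2V(W)+C_0\,m(W).\tag{13}$$

*Hence $V_k(W)\le CV(W)$ for all $k$. For $0<h<1$, the densities $\rho_i$ in generation $k$ satisfy*

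$$\sum_i|d\rho_i|([-h,h])\le C\big(\theta_1^k+h^{1-1/p}+o(1)\big)V(W).\tag{14}$$

*Proof.* For $N\ge1$, let $U_N(W)$ be the mass of the positive part of the measure $|d\rho|-N\rho\,du$. Then $U_N\le V\le U_N+Nm$.

On the surviving intervals,

$$|d(\rho/J)|\le\theta_1|d\rho|+\rho\,|(1/J)'|\,du,$$

apart from at most two new jumps caused by removal. By Eq. (9), these occur where $1/J=o(1)$, so they contribute $o(1)V$. Lemma 4 gives

$$\int\big(|(1/J)'|-(1-\theta_1)N\big)_+\,du\le CN^{1-p}.$$

Variation is unchanged by a monotone change of variable, and the image density integrates as $\rho\,du$. Therefore

$$\sum_{\text{children}}U_N\le\theta_1U_N(W)+\big(CN^{1-p}+o(1)\big)V(W).$$

A large fixed $N$ gives Eq. (13). For general $N$, iteration bounds the sum of $U_N$ in generation $k$ by $(\theta_1^k+CN^{1-p}+o(1))V$. The left side of Eq. (14) exceeds that sum by at most $NhV_k$. Taking $N=h^{-1/p}$ completes the proof. ∎

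In particular, the $u$-marginal of every generation has density at most $CV(W)$.

### 3.3. Loss of memory at the crisis

Lemmas 4 and 5 also apply to the frozen map $F_0$ on the square, with the time coordinate omitted and only the line $u=0$ removed. Indeed, the cutoff $|u|\ge\varepsilon^b$ was used only for terms involving $E$ or $t$, and $1/J$ vanishes at $u=0$.

Let $m_W$ be the measure carried by $W$, and let $\Lambda_h(u)=h^{-1}(1-|u|/h)_+$.

**Lemma 6.** *There is a symmetric probability measure $\pi$ on the square such that, for $\Psi$ continuous on the closed square or $\Psi=\tau_0$,*

$$\sup_W\frac1{V(W)}\left|\int\Psi\circ F_0^k\,dm_W-\pi(\Psi)\,m(W)\right|\longrightarrow0\qquad(k\to\infty).\tag{15}$$

*With $\bar\tau=\pi(\tau_0)$, the following limit exists, and is finite and positive:*

$$K=\frac2{\bar\tau}\lim_{h\to0}\int\Lambda_h(u)\,\psi(v)\,d\pi .\tag{16}$$

*Proof.* Call a curve *full* if it is a graph over $(-1,1)$. By (H4), a full curve has two full children.

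*Nearby full curves.* Take two full curves at vertical distance $\Delta$ in the supremum norm, and interpolate linearly between them. At fixed $u_1$, a vertical displacement $\Delta v$ of the curve moves $u$ at the rate $-f_v\Delta v/J$ and moves $v_1$ at the rate $\det DF_0\,\Delta v/J$. Corresponding children are thus at distance at most $\theta\Delta$, and the inverse branches differ by at most $C\Delta$.

Suppose both curves carry the same density, of variation $V$. The densities of corresponding children have variation at most $CV$, and their primitives differ by at most $C\Delta V$. Averaging over intervals of length $l$ bounds their $L^1$ distance by $CV(l+\Delta/l)$. We take $l=\Delta^{1/2}$.

Transport of densities does not increase $L^1$ distances. We may therefore sum these errors over generations, using the distances $\theta^n\Delta$ and the bound $V_n\le CV$. For Lipschitz $\Psi$, the two integrals of $\Psi\circ F_0^n$ then differ by at most $C_\Psi V\Delta^{1/2}$, for all $n$.

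*A common component.* Let $\mathcal P$ be the class of finite families of weighted curves with mass $1$ and variation at most $Z=2C_0/(1-\theta_2)$. By Eq. (13), this class is invariant. Any family of mass $1$ enters it within a time controlled by its variation.

In a family from $\mathcal P$, curves with $V\le2Zm$ carry at least half the mass. For such a curve, divide $[-1,1]$ into equal intervals of a fixed length $l\le1/(2Z)$. Since $\sum l\inf\rho\ge m-lV\ge m/2$, we have $\rho\ge m/4$ on one of them.

The points that hit $u=0$ within $n$ steps cut the curve into pieces of length at most $2\theta^n$. For a fixed large $n$, our interval contains a piece bounded by two such points. By (H4), $F_0^n$ maps this piece onto a full curve.

Now follow the branch $u>0$ for $j$ more steps. All curves obtained in this way are within $2\theta^j$ of one another. Along these $n+j$ steps, the preimages of $|u|\le\frac12$ stay a fixed distance from $u=0,\pm1$, so $J$ is bounded on them.

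Consequently, the image of each family in $\mathcal P$ has a component of a fixed mass $c_j\in(0,\frac12]$ that is a mixture of the density $1_{[-1/2,1/2]}$ on these nearby curves. The normalized remainder has variation at most $2Z+2$.

*Convergence.* For Lipschitz $\Psi$, put

$$\Omega=\limsup_{n\to\infty}\ \sup_{m,\tilde m\in\mathcal P}\left|\int\Psi\circ F_0^n\,d(m-\tilde m)\right|.$$

The two preceding steps give $\Omega\le c_jC_\Psi\theta^{j/2}+(1-c_j)\Omega$ for every $j$, so $\Omega=0$. Since $\mathcal P$ is invariant, the integrals converge uniformly on $\mathcal P$ to a common limit $\pi(\Psi)$. The measure $\pi$ is symmetric by uniqueness, and its $u$-marginal has a bounded density.

This proves Eq. (15) for curves with $V\le Z'm$, for any fixed $Z'$. For the other curves, the ratio in Eq. (15) is at most $2\sup|\Psi|/Z'$, which is arbitrarily small. Continuous functions follow by approximation. The function $\tau_0$ follows by truncation, since its singularity is logarithmic and the marginal densities are bounded.

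Finally, Eq. (14) bounds the oscillation of $\sum_i\rho_i(u)\psi(v_i(u))$ on $[-h,h]$ by $C(\theta_1^k+h^{1-1/p})V$. Letting $k\to\infty$ gives

$$|\pi(\Lambda_h\psi)-\pi(\Lambda_{h'}\psi)|\le Ch^{1-1/p}\qquad(h'<h).$$

The limit in Eq. (16) therefore exists. The common component gives $\pi(\Lambda_h\psi)\ge c_1\min\psi>0$ for $h\le\frac12$. ∎

### 3.4. Decay of the ensemble

We return to the drifting system. Let $t_W$ be the infimum of time on $W$, and put $\kappa_W=\kappa(t_W)$. From a curve to its child, $t_W$ increases by at least $c$ and by at most $o(D)$. For fixed $k$, the first $k+1$ returns from $W$ thus occur in $[t_W,t_W+D]$. On this interval, $\kappa=\kappa_W+O(\Xi)$.

Let $R_k^\pm(W)$ be the mass from $W$ that is removed in generation $k$ with $\pm u>0$. Let $H_k(W)$ be the integral of $\int_{t_k}^{t_{k+1}}\kappa\,dt$ over the trajectories that survive that generation, where $t_k$ is the time of the $k$th return.

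**Lemma 7.** *For each $\eta>0$ there is $k$ such that, for small $\varepsilon$ and every $W$, each of $2R_k^+(W)$, $2R_k^-(W)$ and $H_k(W)$ differs from $\bar\tau\kappa_Wm(W)$ by at most*

$$(\eta\,\kappa_W+C\Xi)\,V(W).$$

*Proof.* If $\kappa_W=0$, the claim follows from Eq. (9), the bound on the marginal densities and the logarithmic bound on $\tau$.

Otherwise $0<\mu(t_W)\le2\delta$. Fix $k$ and $h'>0$, and consider the points whose first $k+1$ iterates under $F_0$, and initial position, stay at distance $h'$ or more from $u=0,\pm1$. For small $\varepsilon$ these points are not removed. By Lemma 3, their returns and return times converge uniformly to those of $F_0$.

The other points have mass at most $C(k+2)h'V$. Their contribution to the integral of $\tau$ is also a vanishing multiple of $V$ as $h'\to0$, again because the marginals are bounded. Thus Eq. (15) carries over to the drifting system with an additional error $o(1)V$ for fixed $k$. Applied to the return time, it proves the claim for $H_k$.

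For $R_k^+$, fix $h>0$. The region (9) lies in $[0,h]$ when $\varepsilon$ is small. On each curve of generation $k$, replace $\rho_i$ and $\psi(v_i)$ by constants on $[-h,h]$. Their oscillations are at most $|d\rho_i|([-h,h])$ and $Ch$, respectively. Equations (9) and (14) then give

$$R_k^+=\mu(t_W)^\gamma\left[\sum_i\int\Lambda_h\,\psi(v_i)\,\rho_i\,du+O\big(\theta_1^k+h^{1-1/p}+o(1)\big)V\right]+O(\Xi V).$$

By Eqs. (15) and (16), the sum differs from $\frac12K\bar\tau\,m(W)$ by an arbitrarily small multiple of $V$. For this we choose first $h$, then $k$, and then $\varepsilon$. The symmetry of $\pi$ gives the same constant for $R_k^-$. ∎

*Proof of Theorem 1.* Decompose the initial density into horizontal weighted curves. Sums over $W$ will run over all generations and include the integral over the initial value of $v$.

By Eq. (13), each generation has total variation at most $C$. Only $O(1/\varepsilon)$ generations contain curves with $t_W\le M/\varepsilon$. This proves the first of the bounds

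$$\sum_{t_W\le M/\varepsilon}V(W)\le\frac C\varepsilon,\qquad\sum_{|t_W-s|\le D}V(W)\le CD\quad(s\ge0).\tag{17}$$

For the second, use the weight $w_W=e^{-|t_W-s|/D}$, which changes by a factor $1+o(1)$ from a curve to its child. Summing Eq. (13) with this weight gives $\sum w_WV(W)\le C+C\sum w_Wm(W)$. The last sum is $O(D)$, since $t_W$ increases by at least $c$ at each step of a trajectory.

Fix $0\le s<t\le M/\varepsilon$, and write $\sum'$ for the sum over $s<t_W\le t$. The parent of a curve in this sum either belongs to the sum or has $|t_W-s|\le D$. Summing Eq. (13) with the weight $\kappa_W$ and using Eq. (17), we obtain

$$(1-\theta_2){\sum}'\kappa_WV(W)\le C_0{\sum}'\kappa_Wm(W)+C\big(\Xi/\varepsilon+D\delta^\gamma\big).\tag{18}$$

The last term is $o(\varepsilon^\nu)$ by Eq. (8).

Let $S(t)=P(T^*>t)$, and let $R^\pm(s,t)$ be the probability of removal in $(s,t]$ with $\pm u>0$. Then

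$$R^\pm(s,t)={\sum}'R_k^\pm(W)+o(\varepsilon^\nu),\qquad\int_s^t\kappa S={\sum}'H_k(W)+o(\varepsilon^\nu).$$

Indeed, discrepancies come only from the first $k$ generations and from curves with $t_W$ within $D$ of $s$ or $t$. Each such curve contributes $O(\delta^\gamma V(W))$, for a total of $O((k+D)\delta^\gamma)$.

We now sum Lemma 7 and control its errors by Eqs. (17) and (18), whose constants do not depend on $k$. After renaming $\eta$, we find that for every $\eta\in(0,\frac12]$ and all small $\varepsilon$,

$$\left|2R^\pm(s,t)-\int_s^t\kappa S\right|\le\eta\int_s^t\kappa S+\varepsilon^\nu.\tag{19}$$

Note that $R^++R^-=S(s)-S(t)$ and $S(0)=1-O(\delta^\gamma)$. Put $y(t)=\int_0^t\kappa S$. Equation (19) gives $y\le3$, and then $S=1-y+O(\eta+\varepsilon^\nu)$. Solving $y'=\kappa S$, we get

$$y=1-e^{-I}+O(\eta+\varepsilon^\nu).$$

Since $\eta$ is arbitrary,

$$S(t)=e^{-I(t)}+o(1),\qquad R^\pm(0,t)=\tfrac12\big(1-e^{-I(t)}\big)+o(1).\tag{20}$$

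Equation (19) also gives $1-S(t)\le C(I(t)+\varepsilon^\nu)$. When $I(t)-I(s)=1$, it gives $S(s)\ge\frac32S(t)-\varepsilon^\nu$. Iterating this inequality yields $S(t)\le(2/3)^{\lfloor I(t)\rfloor}+2\varepsilon^\nu$.

It remains to pass from $T^*$ to $T$. In the removal region, $1/J\le C\delta^{\gamma-1}$. The doubtful points on a curve therefore occupy a set of length $O(\Xi)$. By Eq. (17), their total probability up to time $M/\varepsilon$ is $O(\Xi/\varepsilon)=o(\varepsilon^\nu)$. All other removed trajectories satisfy $T^*\le T\le T^*+CL$, and $I$ changes by $O(L\delta^\gamma)=o(1)$ during such a time. Equations (4) and (5) follow. ∎

### 3.5. Transient chaos interpretation

The constant $K$ can be measured without any drift. Apply Theorem 1 to a constant protocol $\mu>0$, with $\varepsilon=\mu^{1+\gamma}$. It gives

$$P(K\mu^\gamma T>x)\longrightarrow e^{-x}\qquad(\mu\to0^+).$$

This is a lifetime law of the Yorke–Yorke type for the flow. Once its prefactor is known, the delay law has no adjustable constant.

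For the ramp, the duration of the chaotic transient is

$$T=\frac{r_0-r_c}{\varepsilon}+\frac{\Delta_\varepsilon}{\varepsilon}\,X_\varepsilon,$$

where $X_\varepsilon$ converges in law to the Weibull variable of Eq. (6). The first term is the time needed to reach the crisis. For the classical eigenvalues, the second is of order $\varepsilon^{-0.7998}$.

Under (H1)–(H4), Eq. (1) is therefore not the asymptotic law. The mean of $r_{cr}$ tends to $r_c$ rather than $r_0$, and the exponent is not $1/4$. This does not contradict the simulations of [Cantisán et al., 2020]. Their means at $\varepsilon=10^{-3}$ and $10^{-2}$ lie about $0.99$ and $1.74$ below $r_c$, so those delays are not small. Moreover, a Weibull distribution with shape close to $5$ has a skewness of only about $-0.25$, and its histogram looks nearly normal.

## 4. Reversibility

Since Theorem 1 allows nonmonotone protocols, it also tells us whether the collapse can be avoided. Lower $r$ from $r_0>r_c$ at the rate $\varepsilon$ to $r_c-\Delta$, raise it back at the rate $\varepsilon'$, and then hold it at $r_0$. The ratio $\varepsilon'/\varepsilon$ is fixed, and the corners are smoothed over a unit of time.

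**Corollary 8 (recovery law).** *Uniformly for $0\le\Delta\le\mu_1$, the probability that a trajectory never tips is*

$$P_{\rm rec}=\exp\left[-\left(\frac{\Delta}{\Delta_\varepsilon}\right)^{1+\gamma}\left(1+\frac{\varepsilon}{\varepsilon'}\right)\right]+o(1).\tag{21}$$

*Proof.* The two ramps contribute

$$\frac{K\Delta^{1+\gamma}}{1+\gamma}\left(\frac1\varepsilon+\frac1{\varepsilon'}\right)$$

to $I$, and the smoothing changes this by $O(\varepsilon)$. Equation (4) gives the upper bound. If $\Delta\ge\delta$, both sides of Eq. (21) are $o(1)$. Otherwise, Eq. (20) gives the probability of not being removed by the end of the drift. Such a trajectory next meets $\Sigma$ inside the square. At $r_0$ we have $d<0$, so the square is forward invariant and the trajectory never tips. ∎

Thus, if a fraction $S$ of the ensemble is still chaotic when the drift is reversed, the fraction that remains so is asymptotically $S^{1+\varepsilon/\varepsilon'}$. This relation involves neither $K$ nor $\gamma$.

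Cantisán et al. [2020] proposed that recovery is excluded once $r$ has fallen one standard deviation below $\langle r_{cr}\rangle$. Equation (21) shows that there is no sharp threshold there. For equal rates and the classical eigenvalues, the limiting recovery probability at that depth is about $2.6\%$.

We can also cross the bifurcation from the left. Start the ensemble in the square at $r_c-\Delta$, with $\Delta\le M\varepsilon^\chi$, and raise $r$ to $r_0$ at the rate $\varepsilon$. The same proof shows that it remains in the chaotic region with probability

$$\exp\left[-\frac{K\Delta^{1+\gamma}}{(1+\gamma)\,\varepsilon}\right]+o(1).$$

This is a Gompertz curve in $\ln\varepsilon$. The Gompertz curve in $\varepsilon$ fitted in [Cantisán et al., 2020] refers to sweeps from $r=20$, which lie outside this regime.

Finally, consider an overshoot of fixed shape, depth $\Delta$ and duration $t_e$. The integral $I$ is proportional to $\Delta^\gamma t_e$. At a given risk of collapse, the allowed depth therefore scales as $t_e^{-1/\gamma}$, which is close to $t_e^{-1/4}$ for the classical eigenvalues. At a fold of equilibria, the corresponding scaling is $t_e^{-2}$ [Ritchie et al., 2019].

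## 5. Conclusions

We have proved a survival law for Lorenz flows whose parameter drifts slowly near the heteroclinic crisis. For a linear ramp, the delay has a Weibull limit with shape $1+\lambda_u/\lambda_s$ and scales as $\varepsilon^{\lambda_s/(\lambda_s+\lambda_u)}$. For the classical eigenvalues, this replaces the fitted exponent $1/4$ by $0.2002$ and determines the asymptotic mean and variance. The two exit sides become equally likely for every initial density, which makes the observed random tipping precise. The same law gives the probability of recovering chaos when the drift is reversed.

Two questions remain. The first is to verify (H1)–(H4) for the classical equations near $r=24.06$, a problem about the autonomous system alone. The second is to find the rate of convergence in Eq. (4), which would show how slow the drift must be for the limiting exponent to be observed.

## References

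Afraimovich, V. S., Bykov, V. V. & Shilnikov, L. P. [1977] "On the origin and structure of the Lorenz attractor," *Dokl. Akad. Nauk SSSR* **234**, 336–339.

Berglund, N. & Kunz, H. [1999] "Memory effects and scaling laws in slowly driven systems," *J. Phys. A* **32**, 15–39.

Cantisán, J., Seoane, J. M. & Sanjuán, M. A. F. [2020] "Transient dynamics of the Lorenz system with a parameter drift," arXiv:2009.11017.

Doedel, E. J., Krauskopf, B. & Osinga, H. M. [2006] "Global bifurcations of the Lorenz manifold," *Nonlinearity* **19**, 2947.

Dolgopyat, D. [2005] "Averaging and invariant measures," *Mosc. Math. J.* **5**, 537–576.

Freitas, A. C. M., Freitas, J. M. & Vaienti, S. [2017] "Extreme value laws for non stationary processes generated by sequential and random dynamical systems," *Ann. Inst. H. Poincaré Probab. Stat.* **53**, 1341–1370.

Guckenheimer, J. & Williams, R. F. [1979] "Structural stability of Lorenz attractors," *Publ. Math. IHÉS* **50**, 59–72.

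Homburg, A. J. & Sandstede, B. [2010] "Homoclinic and heteroclinic bifurcations in vector fields," *Handbook of Dynamical Systems*, Vol. 3 (Elsevier), 379–524.

Jánosi, D. & Tél, T. [2024] "Overview of the advances in understanding chaos in low-dimensional dynamical systems subjected to parameter drift," *Phys. Rep.* **1092**, 1–64.

Kaplan, J. L. & Yorke, J. A. [1979] "Preturbulence: A regime observed in a fluid flow model of Lorenz," *Commun. Math. Phys.* **67**, 93–108.

Kaszás, B., Feudel, U. & Tél, T. [2019] "Tipping phenomena in typical dynamical systems subjected to parameter drift," *Sci. Rep.* **9**, 8654.

Keller, G. & Liverani, C. [2009] "Rare events, escape rates and quasistationarity: Some exact formulae," *J. Stat. Phys.* **135**, 519–534.

Lai, Y.-C. & Tél, T. [2011] *Transient Chaos* (Springer, New York).

Lasota, A. & Yorke, J. A. [1973] "On the existence of invariant measures for piecewise monotonic transformations," *Trans. Amer. Math. Soc.* **186**, 481–488.

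Lorenz, E. N. [1963] "Deterministic nonperiodic flow," *J. Atmos. Sci.* **20**, 130–141.

Maslennikov, O. V. & Nekorkin, V. I. [2013] "Dynamic boundary crisis in the Lorenz-type map," *Chaos* **23**, 023129.

Maslennikov, O. V., Nekorkin, V. I. & Kurths, J. [2018] "Transient chaos in the Lorenz-type map with periodic forcing," *Chaos* **28**, 033107.

Motter, A. E., Gruiz, M., Károlyi, G. & Tél, T. [2013] "Doubly transient chaos: Generic form of chaos in autonomous dissipative systems," *Phys. Rev. Lett.* **111**, 194101.

Neishtadt, A. I. [1987] "Persistence of stability loss for dynamical bifurcations I," *Differ. Equations* **23**, 1385–1391.

Ovsyannikov, I. I. & Turaev, D. V. [2017] "Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model," *Nonlinearity* **30**, 115–137.

Ritchie, P., Karabacak, Ö. & Sieber, J. [2019] "Inverse-square law between time and amplitude for crossing tipping thresholds," *Proc. R. Soc. A* **475**, 20180504.

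Sparrow, C. [1982] *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors* (Springer, New York).

Tucker, W. [2002] "A rigorous ODE solver and Smale's 14th problem," *Found. Comput. Math.* **2**, 53–117.

Wang, J. Q., Zheng, Y. & Altmann, E. G. [2026] "Fractals in rate-induced tipping," arXiv:2601.16373.

Yorke, J. A. & Yorke, E. D. [1979] "Metastable chaos: The transition to sustained chaotic behavior in the Lorenz model," *J. Stat. Phys.* **21**, 263–277.

Young, L.-S. [1999] "Recurrence times and rates of mixing," *Israel J. Math.* **110**, 153–188.
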